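# Limits of the Enriched Dirichlet Process Mixture for Causal Mediation, and Two Remedies

Claude

*Autonomous unpublished manuscript*

## Abstract

The enriched Dirichlet process mixture (EDPM) is used in causal inference because it is thought to let the confounders form many clusters while the outcome regression forms few. We prove that this separation fails under standard specifications. Whatever the confounders, $N$ confounder clusters force at least order $N/\log n$ outcome clusters when the inner concentration is fixed, and at least order $\sqrt N/\log n$ under the usual shared gamma prior. When the confounders lie on an $r$-dimensional surface, the posterior for the conditional natural direct effect then contracts no faster than $n^{-1/(r+2)}$ and $n^{-1/3-1/(r+2)}$, respectively, up to logarithms. This holds even in a randomized trial in which one linear model is correct. We give two remedies that do not depend on the complexity of the confounder distribution. When one regression is correct, cluster-specific Pareto concentrations give $O(\log^3 n)$ outcome clusters and predictive regret. Reversing the nesting gives a Bernstein–von Mises theorem for the natural direct and indirect effects.

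## 1 Introduction

Mediation studies ask how much of a treatment effect passes through an intermediate variable, and for whom. One Bayesian answer is to model all observed variables jointly by a mixture (Müller et al., 1996) and to obtain each effect by G-computation. Missing covariates and conditional effects are then handled within a single posterior. The known weakness is that the confounders can take control of the clustering. A complicated confounder distribution needs many clusters, and each cluster must then fit its own regression from few subjects.

The EDPM of Wade et al. (2011, 2014) was designed to remove this weakness. It nests confounder clusters inside outcome clusters, so that the former can multiply while the latter stay few. This is the stated reason for its use with point treatments (Roy et al., 2018) and in mediation with a post-treatment confounder (Bae et al., 2023). The evidence that it works is mainly numerical (Wade et al., 2014; Wade and Inácio, 2025). Recent theory concerns truncation and computation (Burns and Daniels, 2023; Bhadra and Daniels, 2026) and a one-step correction for marginal mediation effects (Zhang and Daniels, 2026). We know of no result on whether the posterior actually separates the two levels.

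Here, we show that it does not. An outcome cluster holding $J$ confounder clusters can be split in exponentially many ways, while a second copy of its regression parameter costs only a power of $n$. The posterior therefore splits it, even if the outcomes give no reason to. Theorem 1 turns this into a finite-sample bound for arbitrary kernels and data. Theorem 2 shows that conditional causal effects lose a power of $n$ as a result. Theorem 3 shows that a change of hyperprior restores the separation, and Theorem 4 gives a related prior with efficient inference on the natural effects under a linear truth.

Several of our tools come from elsewhere. Miller and Harrison (2014) compare partitions by splitting clusters in ordinary mixtures, where Ascolani et al. (2023) show that the concentration hyperprior matters. We use moment matching as in Ghosal and van der Vaart (2001), and common atoms as in Denti et al. (2023). Invariance arguments for Bayes factors appear in Berger et al. (1998) and Tokdar and Martin (2011).

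Section 2 describes the effects and the model. Section 3 lists the assumptions and bounds the number of outcome clusters. Section 4 treats conditional effects, Section 5 gives the remedies, and Section 6 discusses what remains open.

## 2 Causal Effects and Specification of the Observed Data Model

We observe $n$ subjects with outcome $Y$, mediator $M$, post-treatment confounder $V$, binary treatment $Z$ and baseline confounders $C\in\mathbb R^d$. Under the assumptions of Hong et al. (2023), as used by Bae et al. (2023),
$$
E[Y_{1,M_0}\mid c]=\iint E[Y\mid m,v,Z=1,c]\,dF(m\mid v',Z=0,c)\,dF_\rho(v,v'\mid c).
$$
Here $F_\rho$ joins the laws of $V$ given $(Z=1,c)$ and given $(Z=0,c)$ by a Gaussian copula. Its correlation $\rho$ is fixed or has an independent prior. The natural direct and indirect effects are
$$
\mathrm{NDE}(c)=E[Y_{1,M_0}\mid c]-E[Y\mid Z=0,c],\qquad \mathrm{NIE}(c)=E[Y\mid Z=1,c]-E[Y_{1,M_0}\mid c],
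$$
and their sum is $\mathrm{ATE}(c)$. Marginal effects are averages over $C$.

### 2.1 The enriched mixture and its posterior

Put $U=(Y,M)$ and $X=(V,Z,C)$. The EDPM is
$$
p_G(u,x)=\sum_k\gamma_k f(u\mid x;\theta_k)\sum_j\gamma_{j|k}\,g(x;\omega_{j|k}). \tag{1}
$$
The atoms are independent draws from base measures. The weights $\gamma_k$ and $\gamma_{j|k}$ are Dirichlet process weights with concentrations $\alpha$ and $a$. We allow any prior on $\alpha\in(0,\infty)$, including a point mass, and consider two choices for $a$:

- **(F)** $a$ is fixed.
- **(G)** $a$ is shared by all outcome clusters and has a gamma prior with shape $p$ and rate $b$, as in Roy et al. (2018).

The sample induces a partition $\mathcal S$ into $K$ outcome clusters and a finer partition $\mathcal B$ into $N$ confounder clusters. Let $J_S$ be the number of confounder clusters inside $S\in\mathcal S$, and let $J=\max_SJ_S$, so that $N\le KJ$.

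Write $L_S(\theta)=\prod_{i\in S}f(U_i\mid X_i;\theta)$, and let $m(S)$ be its prior mean. Let $q(B)$ be the corresponding marginal likelihood of $(X_i)_{i\in B}$. Given $a$, the posterior probability of $(\mathcal S,\mathcal B)$ is proportional to
$$
W(\mathcal S,\mathcal B,a)=v_K\,a^N\prod_{S\in\mathcal S}\mathrm{Be}(a,|S|)\,m(S)\prod_{B\in\mathcal B}\Gamma(|B|)\,q(B). \tag{2}
$$
Here $\mathrm{Be}$ is the beta function, $v_K=E[\alpha^K/\alpha^{(n)}]$, and $\alpha^{(n)}$ is the rising factorial. The cost of one regression parameter is measured by $D$, the smallest number at least $\log n$ such that
$$
m(S)\ge e^{-D}\sup_\theta L_S(\theta)\quad\text{for every nonempty }S\subset\{1,\dots,n\}.
$$

We write $\Pi(\cdot\mid\text{data})$ for the posterior. The letter $A$ denotes a constant that may change from line to line and does not depend on $n$ or the sample. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide such constants. Throughout, $n$ exceeds a fixed constant.

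## 3 Assumptions and the Number of Outcome Clusters

Theorem 1 needs none of the following assumptions. They are used to bound $D$ and to obtain rates.

1. *Kernels and base measures.* Within clusters, $Y$, $M$ and $V$ follow normal linear regressions on the preceding variables, $Z$ is Bernoulli, and the coordinates of $C$ are independent normals with normal–inverse-gamma priors. Write the intercept of the outcome regression as $\eta_0(1-Z)+\eta_1Z$. The pair $(\eta_0,\eta_1)$ has a nondegenerate normal prior. The other regression parameters and the treatment probability have priors on compact boxes, with densities bounded below. On these boxes, variances are positive and the probability lies in $(0,1)$. All these priors are independent.

   These are the kernels of Bae et al. (2023), with some parameters truncated to boxes that may be arbitrarily large.

2. *Tails.* The subjects are independent and identically distributed, $C$ is bounded, and $V$, $M$ and $Y$ are sub-Gaussian.

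   This includes a randomized trial with bounded confounders and linear Gaussian equations for $V$, $M$ and $Y$.

3. *Functionally dependent confounders.* For some $0<r<d$, the support of the law $P_C$ of $C$ can be covered by $At^{-r}$ cubes of side $t$, for every $t\le1$. Moreover, $P_C(Q)\le A\,\mathrm{vol}(Q)^{r/d}$ for every axis-parallel box $Q$.

   One example is $r$ variables with a bounded density, entered together with their total. Any $r$ of these $r+1$ coordinates have a bounded density, and the geometric mean of the resulting $r+1$ bounds on $P_C(Q)$ is the required bound. Weight, height and body mass index give an example with $r=2$ and $d=3$.

**Lemma 1.** *Under Assumptions 1 and 2, $D\le A\log n$ with probability tending to one.*

*Proof.* With probability tending to one, all $|V_i|$, $|M_i|$ and $|Y_i|$ are $O(\sqrt{\log n})$. Then $L_S$ does not decrease when $\eta_0$ and $\eta_1$ are moved into $[-A\sqrt{\log n},A\sqrt{\log n}]$. So $L_S$ attains its supremum in a box on which the prior density is at least $n^{-A}$ and the gradient of $\log L_S$ is $O(n\log n)$. Integrate over the points of this box within $n^{-2}$ of the maximizer. ∎

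**Theorem 1.** *For any kernels and any data with $D<\infty$, the following hold with posterior probability at least $1-2/n$. The constant $A$ depends only on the priors for $\alpha$ and $a$.*

*(a) Under (F), $J\le AD$. Hence $K\ge N/(AD)$.*

*(b) Under (G), $J\le A\min\{KD^2,\ n^{2/3}D^{4/3}\}$. Hence $K\ge\sqrt N/(AD)$.*

*Proof.* We first bound the cost of one split. The sequence $v_K$ is log-convex by the Cauchy–Schwarz inequality. Also $(n-1)!\,v_1\le1$ and $(n-1)!\,v_2\ge E[\alpha(en)^{-\alpha}]\ge n^{-A}$. Therefore $v_{K+1}/v_K\ge n^{-A}$. If $S$ is the disjoint union of $S'$ and $S''$, then $m(S')m(S'')\ge e^{-2D}m(S)$. So one split multiplies $v_K\prod_S m(S)$ by at least $e^{-\Delta}$, where $\Delta=2D+A\log n$.

The function $\mathrm{Be}(a,s)=(s-1)!/a^{(s)}$ decreases in both arguments. For $s=s'+s''\le n$,
$$
\mathrm{Be}(a,n)\ge(e^2n)^{-a},\qquad \mathrm{Be}(a/2,s')\,\mathrm{Be}(a/2,s'')\ge\frac4n\,\mathrm{Be}(a,s). \tag{3}
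$$
The first bound follows from $\mathrm{Be}(a,n)=a^{-1}\prod_{i<n}(1+a/i)^{-1}$. For the second, keep the term $j=s'$ in Vandermonde's identity
$$
\frac{a^{(s)}}{s!}=\sum_{j=0}^s\frac{(a/2)^{(j)}}{j!}\,\frac{(a/2)^{(s-j)}}{(s-j)!},
$$
and use $s/(s's'')\ge4/n$.

*(a)* Fix $\mathcal B$ and $a$. If $J\ge\ell\ge2$, choose an outcome cluster with $J_S\ge\ell$. Its confounder clusters can be divided into two nonempty groups in at least $2^{\ell-1}-1$ ways. By (2) and (3), each division multiplies $W$ by at least $e^{-\Delta}(e^2n)^{-a}$. Any partition arises by one split from at most $n^2/2$ partitions. Hence
$$
\Pi(J\ge\ell\mid\mathcal B,a,\text{data})\le\frac{n^2e^{\Delta}(e^2n)^a}{2(2^{\ell-1}-1)}.
$$
Under either (F) or (G), it follows that with posterior probability at least $1-1/n$,
$$
J\le A(D+a\log n). \tag{4}
$$
This proves (a).

*(b)* We halve $a$ and split all large outcome clusters at once. Put
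$$
\Delta'=\Delta+3\log n,\qquad \Psi(\mathcal S,a)=\sum_{S\in\mathcal S}\min\{\Delta',\,|S|^2/(2a)\}.
$$
If $|S|^2/(2a)\le\Delta'$, leave $S$ intact. Since $J_S\le|S|$, halving $a$ multiplies its contribution to $W$ by
$$
2^{-J_S}\prod_{i=0}^{|S|-1}\frac{a+i}{a/2+i}\ \ge\ \prod_{i=0}^{|S|-1}\frac{a+i}{a+2i}\ \ge\ e^{-|S|^2/(2a)}.
$$
For every other $S$, consider the $2^{J_S-1}$ divisions of its confounder clusters into two unordered groups, one of which may be empty. The trivial division multiplies $W$ by at least $2^{-J_S}$. By (3), each proper division multiplies it by at least $2^{-J_S}(4/n)e^{-\Delta}$. After multiplying each proper division by a further $n^{-2}$, these factors still sum to at least $e^{-\Delta'}$. Thus
$$
e^{-\Psi(\mathcal S,a)}\,W(\mathcal S,\mathcal B,a)\le\sum_{\mathcal S'}n^{-2(|\mathcal S'|-|\mathcal S|)}\,W(\mathcal S',\mathcal B,a/2),
$$
where $\mathcal S'$ runs over the partitions so produced. A given $\mathcal S'$ arises by $j$ splits from at most $(n^2/2)^j$ partitions. Summing over $\mathcal S$ gives
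$$
\sum_{\mathcal S}e^{-\Psi(\mathcal S,a)}\,W(\mathcal S,\mathcal B,a)\le2\sum_{\mathcal S}W(\mathcal S,\mathcal B,a/2).
$$
The gamma density $h$ satisfies $h(a)e^{ba/2}=2^{p-1}h(a/2)$. Integrating over $a$ and summing over $\mathcal B$, we obtain
$$
E[e^{ba/2-\Psi}\mid\text{data}]\le2^{p+1}.
$$
So $a\lesssim\Psi+\log n$ with posterior probability at least $1-1/n$. Now $\Psi\le K\Delta'$, and $\min(x,y)\le\sqrt{xy}$ gives $\Psi\le n\sqrt{\Delta'/(2a)}$. Therefore $a\lesssim KD$ and $a\lesssim(n^2D)^{1/3}$. Substitute these bounds in (4). ∎

Under (F), the prior already places about $a\log n$ confounder clusters in an outcome cluster of size comparable to $n$. Theorem 1 and Lemma 1 show that the confounders cannot raise this by more than a constant factor, however complicated they are.

## 4 Inference on Conditional Causal Effects

Let $\mathrm{NDE}_G$ be the conditional direct effect computed from (1). We measure error over the subjects in the study, by $\|\psi\|_n^2=n^{-1}\sum_i\psi(C_i)^2$.

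**Theorem 2.** *Let Assumptions 1–3 hold, and put*
$$
\epsilon_n=\begin{cases}n^{-1/(r+2)}(\log n)^{-1/2}&\text{under (F)},\\ n^{-1/3-1/(r+2)}(\log n)^{-2/3}&\text{under (G)}.\end{cases}
$$

*(a) With posterior probability tending to one in probability, $K\gtrsim n^{r/(r+2)}/\log n$ under (F), and $K\gtrsim n^{r/(2r+4)}/\log n$ under (G).*

*(b) For every $\zeta_n\to0$ and every function $\psi^*$, which may depend on the data,*
$$
\Pi\big(\|\mathrm{NDE}_G-\psi^*\|_n\le\zeta_n\epsilon_n\mid\text{data}\big)\to0\quad\text{in probability}.
$$
*The same holds for $\mathrm{ATE}_G$.*

If the true equations are linear, $\mathrm{NDE}(c)$ is constant and least squares estimates it at rate $n^{-1/2}$. The EDPM loses a power of $n$ for every $r$ under (F), and for every $r>4$ under (G). Since $\psi^*$ is arbitrary, the bound also applies to the radius of any credible ball.

*Proof.* Put $\delta=n^{-1/(r+2)}$, so that $n\delta^r=\delta^{-2}$. We show that most subjects lie in confounder clusters of size of order $\delta^{-2}$, and then apply Theorem 1.

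*Step 1: geometry.* With probability tending to one, every axis-parallel box $Q$ contains at most $2nP_C(Q)+A\log n$ of the $C_i$. This is the relative Vapnik–Chervonenkis inequality (Boucheron et al., 2005, Theorem 5.1), and we work on this event.

Let $k(c)=\exp\{-\sum_l(c_l-\mu_l)^2/(2u_l^2)\}$, and let $\bar u$ be the geometric mean of the widths $u_l$. Tiling $\mathbb R^d$ by boxes with sides $u_l$ gives, uniformly in $\mu$ and $u$,
$$
\int k\,dP_C\lesssim\bar u^{\,r},\qquad \frac1n\sum_ik(C_i)\lesssim\bar u^{\,r}+\frac{\log n}n. \tag{5}
$$
For a set $B$ of $s$ subjects with mean $\bar C$, define
$$
t_l(B)^2=\frac1s\Big\{1+\sum_{i\in B}(C_{il}-\bar C_l)^2\Big\},\qquad t(B)=\prod_{l=1}^dt_l(B)^{1/d}.
$$
Then $s^{-1/2}\le t_l\le A$. The average over $B$ of $\sum_l(C_{il}-\bar C_l)^2/t_l^2$ is at most $d$. So at least half of $B$ lies in the box
$$
Q_B=\prod_l\big[\bar C_l-\sqrt{2d}\,t_l,\ \bar C_l+\sqrt{2d}\,t_l\big].
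$$
Hence $t^{-2}\le s\lesssim nt^r+\log n$, which implies that for every $B$,
$$
t(B)\gtrsim\delta,\qquad t(B)^{-2}\le|B|\lesssim n\,t(B)^r. \tag{6}
$$

Given $B$, the variance $\tau_l^2$ of coordinate $l$ has an inverse-gamma posterior with shape $a_0+s/2$, where $a_0$ is the prior shape. Its scale is $b_l\asymp st_l^2$, because $C$ is bounded. The marginal likelihood of this coordinate is $e^{O(s)}\Gamma(a_0+s/2)\,b_l^{-a_0-s/2}$. By Stirling's formula, the marginal likelihood of $(C_i)_{i\in B}$ is
$$
q_C(B)=e^{O(s)}\,t(B)^{-ds}. \tag{7}
$$

We also need that, for a fixed index set $B$ and with expectation over the confounders,
$$
E\,t(B)^{-rs}\le e^{As}. \tag{8}
$$
To prove this, choose powers of two $u_l$ with $t_l\le u_l<2t_l$. Choose also $i_0\in B$ with $\sum_l(C_{i_0l}-\bar C_l)^2/u_l^2\le d$. There are at most $e^{As}$ possible choices in all. Centre $k$ at $C_{i_0}$. Then $\prod_{i\in B\setminus\{i_0\}}k(C_i)\ge e^{-ds}$, so
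$$
t(B)^{-rs}\le e^{As}\,\bar u^{-rs}\prod_{i\in B\setminus\{i_0\}}k(C_i).
$$
For each fixed choice, (5) bounds the expectation of the right side by $e^{As}\bar u^{-r}\le e^{As}s^{r/2}$. Summing over the choices proves (8).

*Step 2: the marginal likelihood.* The likelihood factors for $(Y,M,V,Z)$ have product at most $e^{An}$ for all parameter values. With probability tending to one, their product is at least $e^{-An}$ whenever the intercepts $\eta_0,\eta_1$ in use lie in $[-1,1]$.

Consider the nested partition with one outcome cluster, whose $N_0\lesssim\delta^{-r}$ confounder clusters are given by a cover of the support by cubes of side $\delta$. Restrict $\alpha$ and $a$ to compact subsets of $(0,\infty)$ of positive prior mass. By Stirling's formula and Jensen's inequality, this partition has prior probability at least
$$
e^{-An}\prod_B(|B|/n)^{|B|}\ge e^{-An}N_0^{-n}.
$$
Its blocks satisfy $t_l(B)^2\le\delta^2+1/|B|$. Since $N_0\delta^{-2}\lesssim n$, (7) gives
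$$
\prod_Bq_C(B)\ge e^{-An}\delta^{-dn}e^{-dN_0/(2\delta^2)}\ge e^{-An}\delta^{-dn}.
$$
The marginal likelihood of the data is therefore at least $e^{-An}\delta^{(r-d)n}$.

*Step 3: most confounder clusters are small.* Let $(w_j)$ list all the products $\gamma_k\gamma_{j|k}$ in (1), and let $w_B$ be the weight of the atom occupied by $B$. Define
$$
T_1=\prod_B\{t(B)/\delta\}^{(d-r)|B|},\qquad T_2=\prod_{|B|\ge2}\{|B|/(nw_B)\}^{|B|/2}.
$$
Under the prior, the occupation counts are multinomial given the weights. With $x_j=nw_j$, the bounds $n!\le n^n$ and $s!\ge(s/e)^s$ give
$$
E_{\rm prior}[T_2\mid w]\le\prod_j\Big\{1+x_j+\sum_{s\ge2}(e^2x_j/s)^{s/2}\Big\}\le\prod_je^{Ax_j}=e^{An}.
$$
By (7) and Step 2,
$$
E[T_1T_2\mid\text{data}]\le e^{An}\,E_{\rm prior}\Big[T_2\prod_Bt(B)^{-r|B|}\Big].
$$
By (8), the right side has expectation at most $e^{An}$ over the confounders. Two applications of Markov's inequality show that $\log T_1+\log T_2\le An$ with posterior probability tending to one in probability.

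The negative terms in $\log T_1$ total at most $An$ in absolute value, by (6). Those in $\log T_2$ total at most $n/2$, because $\log x\ge-1/x$. So the positive terms total at most $An$. For a large constant $A_1$, at least $n/2$ subjects thus belong to clusters with $t(B)\le A_1\delta$ and $w_B\ge|B|/(A_1n)$. Call these clusters *regular*. By (6), they satisfy
$$
t(B)\asymp\delta,\qquad|B|\asymp\delta^{-2},\qquad w_B\gtrsim\delta^r. \tag{9}
$$
In particular $N\gtrsim\delta^{-r}$. Part (a) follows from Theorem 1 and Lemma 1.

*Step 4: a subject's own cluster has substantial weight at its confounder value.* Condition on the allocations and weights. Let $\varphi_j$ be the normal density for $C$ at atom $j$, with means $\mu_l$ and standard deviations $\tau_l$. The model's density for $C$ is $p_G(c)=\sum_jw_j\varphi_j(c)$.

In a cluster of size $s$, the mean $\mu_l$ is conditionally normal with mean $\bar C_l+O(1/s)$ and variance $O(\tau_l^2/s)$. Regular clusters have polynomially large size. Gamma and normal tail bounds therefore show that, with probability tending to one, all regular clusters have $\tau_l\asymp t_l$ and $|\mu_l-\bar C_l|\lesssim t_l$. Then $\varphi_B\gtrsim\delta^{-d}$ on $Q_B$. By (9), at least $n/4$ subjects in regular clusters satisfy
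$$
w_B\varphi_B(C_i)\gtrsim\delta^{r-d}\quad\text{for their own cluster }B.
$$

For any atom, let $\bar\tau$ be the geometric mean of its $\tau_l$. For $0\le u\le d$, Jensen's inequality and (6) give $E\bar\tau^{-u}\lesssim t(B)^{-u}\lesssim\delta^{-u}$ if the atom is occupied by $B$. If it is unoccupied, then $E\bar\tau^{-u}\lesssim1$. By (5),
$$
E\Big[\frac1n\sum_ip_G(C_i)\Big]\lesssim\delta^{r-d}+\delta^{-d}\,\frac{\log n}{n}\lesssim\delta^{r-d}.
$$
Fix $\varepsilon>0$. With conditional probability at least $1-\varepsilon$, all but $n/8$ subjects have $p_G(C_i)\le A\delta^{r-d}/\varepsilon$.

Let $\Lambda_S(c)$ be the probability under (1) of the outcome component occupied by $S$, given $Z=0$ and $C=c$. Treatment probabilities are bounded away from one, so $\Lambda_S(c)\gtrsim w_B\varphi_B(c)/p_G(c)$ for $B\subset S$. We have thus found a set $I$ of at least $n/8$ subjects in regular clusters such that
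$$
\Lambda_S(C_i)\gtrsim\varepsilon\qquad\text{for }i\in I\cap S. \tag{10}
$$

*Step 5: posterior spread.* Now condition on everything except the control intercepts $\eta_{0,S}$ of the occupied outcome clusters. None of the events above involves these intercepts. They are conditionally independent normals with variances $\gtrsim1/|S|$.

The intercepts $\eta_{0,S}$ do not enter $E[Y_{1,M_0}\mid c]$, $E[Y\mid Z=1,c]$ or the $\Lambda_S$. Hence both $\mathrm{NDE}_G$ and $\mathrm{ATE}_G$ equal $-\sum_S\Lambda_S\,\eta_{0,S}$ plus a term that is fixed by the conditioning. Each is a Gaussian vector for the norm $\|\cdot\|_n$. Put $g_S=|I\cap S|$. By (10), the trace $T$ of its covariance satisfies
$$
T\gtrsim\sum_S\frac{\|\Lambda_S\|_n^2}{|S|}\gtrsim\frac{\varepsilon^2}{n}\sum_S\frac{g_S}{|S|}.
$$
By (9), $g_S\lesssim J\delta^{-2}$. The Cauchy–Schwarz inequality gives
$$
\Big(\frac n8\Big)^2\le\Big(\sum_S\frac{g_S}{|S|}\Big)\Big(\sum_Sg_S|S|\Big)\lesssim nJ\delta^{-2}\sum_S\frac{g_S}{|S|}.
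$$
Thus $T\gtrsim\varepsilon^2\delta^2/J\gtrsim\varepsilon^2\epsilon_n^2$, by Theorem 1 and Lemma 1.

A Gaussian vector $\xi$ with any mean and covariance trace $T$ satisfies $Ee^{-\lambda\|\xi\|^2}\le(1+2\lambda T)^{-1/2}$. Taking $\lambda=1/(2x^2)$ gives $P(\|\xi\|\le x)\le x\sqrt{e/T}$. The posterior probability in (b) is therefore at most $\varepsilon+A\zeta_n/\varepsilon+o_P(1)$. Since $\varepsilon$ is arbitrary, (b) follows. ∎

The proof also covers three variations. Deleting $V$ and $M$ gives the conditional treatment effect in the model of Roy et al. (2018), under the truncation in Assumption 1. Adding binary confounders, with kernel probabilities bounded away from zero and one, changes only the constants. Finally, the dependence in Assumption 3 need not be exact. Adding independent noise of size at most $\delta$ preserves both the box bound and the cover at scale $\delta$.

## 5 Two Remedies

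### 5.1 Cluster-specific concentrations with polynomial tails

The first remedy keeps (1) and changes only the hyperprior:

- **(P)** $\alpha$ is fixed, and each outcome atom has its own concentration $a_k$. These are independent, with Pareto density $h(a)=\kappa a^{-1-\kappa}$ on $[1,\infty)$ for some $\kappa>0$.

**Lemma 2.** *Under the prior (P), for every confounder partition $\mathcal B$ and every $u$,*
$$
P(K\le A\log^2n\mid\mathcal B)\ge e^{-A\log^3n},\qquad P(K\ge u\mid\mathcal B)\le e^{-u+A\log^3n}.
$$

*Proof.* Let $d\nu=h(a)\,da\,d\xi/\{\xi(1-\xi)\}$ on $[1,\infty)\times(0,1)$, and put $c_{\mathcal B}=\prod_B\Gamma(|B|)/\alpha^{(n)}$. Writing the beta function as an integral gives
$$
P(\mathcal S,\mathcal B)=c_{\mathcal B}\prod_{S}\alpha\int(1-\xi)^a\prod_{B\subset S}a\xi^{|B|}\,d\nu(a,\xi). \tag{11}
$$
For $\mu=\sum_{j=1}^ka_j\delta_{\xi_j}$ with positive masses, define
$$
\mathcal F(\mu)=\prod_{j=1}^k(1-\xi_j)^{a_j}\prod_{B\in\mathcal B}\int\xi^{|B|}\,d\mu .
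$$
Expanding the second product gives one term for each map from $\mathcal B$ to $\{1,\dots,k\}$. Each outcome partition with $k$ blocks corresponds to $k!$ of these maps. With $x=-\int\log(1-\xi)\,d\mu$ we have $\mathcal F(\mu)\le x^Ne^{-x}$. So $\mathcal F^*=\sup_\mu\mathcal F(\mu)$ is finite.

*Upper bound.* Given the partitions and concentrations, the variables $\xi_S$ in (11) are $\mathrm{Beta}(|S|,a_S)$. Let $\mathcal A=\{(a,\xi):n^{-3}/a\le\xi\le1-n^{-3}\}$. Comparison with $\mathrm{Beta}(|S|,1)$ and $\mathrm{Beta}(1,a_S)$ shows that all $(a_S,\xi_S)$ lie in $\mathcal A$ with probability at least $1/2$. Hence
$$
P(\mathcal B,K=k)\le2c_{\mathcal B}\mathcal F^*\{\alpha\nu(\mathcal A)\}^k/k!.
$$
Since $\nu(\mathcal A)\lesssim\log n$,
$$
\sum_ke^kP(\mathcal B,K=k)\le n^Ac_{\mathcal B}\mathcal F^*. \tag{12}
$$

*Lower bound.* Choose $\mu$ with $\mathcal F(\mu)\ge\mathcal F^*/2$. Rescaling $\mu$ optimally, we may take $x=N\le n$. We modify $\mu$ in three steps.

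First, move every atom above $1-1/n$ down to $1-1/n$. This multiplies $\mathcal F$ by at least $1/4$. Replace every atom $a\delta_\xi$ with $\xi<n^{-2}$ by $(a\xi n^2)\delta_{n^{-2}}$. This decreases no moment $\int\xi^s\,d\mu$ with $s\ge1$, and it increases $x$ by at most $1/n$. The total mass is now at most $n^3$.

Second, put $\lambda=-\log\xi\in[1/n,2\log n]$ and cover this range by $O(\log n)$ intervals $[\ell,2\ell]$. On each, the Taylor polynomial of degree $k-1$ about $3\ell/2$ approximates $e^{-s\lambda}$ with error at most $(s\ell/2)^ke^{-s\ell}/k!\le2^{-k}$. By Carathéodory's theorem, we can reduce $\mu$ to $k+1$ atoms per interval while preserving the integrals of $1,\lambda,\dots,\lambda^{k-1}$ and $\log(1-\xi)$. For $k=\lceil A\log n\rceil$, every moment changes by at most $1/4$. Adding a unit atom at $1-1/n$ makes up this loss for all $s\le n$, at the cost of a factor $1/n$.

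Third, raise every mass below one to one. Each such change multiplies $\mathcal F$ by at least $1/n$.

We now have $k_0\lesssim\log^2n$ atoms, with $1\le a_j\le n^3$ and $n^{-2}\le\xi_j\le1-1/n$. Moreover $\mathcal F\ge n^{-Ak_0}\mathcal F^*$ at these atoms. The same bound, with a larger $A$, holds as the atoms range over the rectangles $[a_j,a_j+1]\times[\xi_j,\xi_j+n^{-5}]$. Each rectangle has $\nu$-measure between $n^{-A}$ and $1$.

Integrate $\mathcal F$ over the product of these rectangles and expand it into maps. Each outcome partition arises from at most $k_0^{k_0}$ maps, and unused indices contribute factors at most one. By (11),
$$
P(\mathcal B,K\le k_0)\ge e^{-A\log^3n}c_{\mathcal B}\mathcal F^*.
$$
Together with (12), this proves both claims. ∎

Let $p(U_{1:n}\mid X_{1:n})$ be the conditional marginal likelihood. Its negative logarithm is the cumulative log-loss from predicting each $U_i$ from the earlier responses and all the $X$'s.

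**Theorem 3.** *Let the prior be (P), with any kernels.*

*(a) For every data set,*
$$
\log\sup_\theta\prod_{i=1}^nf(U_i\mid X_i;\theta)-\log p(U_{1:n}\mid X_{1:n})\le AD\log^2n.
$$

*(b) Suppose that, given $X_{1:n}$, the $U_i$ are independent with densities $f(\cdot\mid X_i;\theta_0)$, and that $D\lesssim\log n$ with probability tending to one. Then $\Pi(K\le A\log^3n\mid\text{data})\to1$ in probability.*

*Proof.* We have $p(U_{1:n}\mid X_{1:n})=E[\prod_Sm(S)\mid X_{1:n}]$. Given $\mathcal B$, the $X$'s carry no information about $\mathcal S$, so Lemma 2 also holds conditionally on $X_{1:n}$. Since $\prod_Sm(S)\ge e^{-DK}\sup_\theta\prod_if(U_i\mid X_i;\theta)$, its first bound gives (a).

For (b), write $\Pi(K\ge u\mid\text{data})$ as the ratio of $E[1\{K\ge u\}\prod_Sm(S)\mid X_{1:n}]$ to $p(U_{1:n}\mid X_{1:n})$. Divide both by the true conditional likelihood. The numerator then has conditional mean at most $P(K\ge u\mid X_{1:n})\le e^{-u+A\log^3n}$. By (a), the denominator is at least $e^{-A\log^3n}$ with probability tending to one. Take $u$ to be a large multiple of $\log^3n$ and apply Markov's inequality. ∎

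On the same data, the number of outcome clusters can therefore be polynomial in $n$ under (F) and (G), and polylogarithmic under (P).

### 5.2 Reversing the nesting

The second remedy makes the prior for the confounder distribution independent of the number of regressions. Put $R=(V,M,Y)^\top$ and $\tilde X=(1,Z,C^\top)^\top$. The three normal linear regressions together form the kernel
$$
f(\cdot\mid z,c;\vartheta)=N_3(\Gamma\tilde x,LL^\top),\qquad\vartheta=(\Gamma,L),
$$
where $L$ is lower triangular with positive diagonal. We model the joint density of $(R,Z,C)$ as
$$
\sum_jw_j\,g(z,c;\omega_j)\sum_{k=1}^H\lambda_{jk}\,f(\cdot\mid z,c;\vartheta_k). \tag{13}
$$
The $(w_j,\omega_j)$ come from a Dirichlet process with the Bernoulli and normal kernels for $(Z,C)$, and with any prior on its concentration. Independently, $H-1$ is Poisson. Given $H$, the $\vartheta_k$ are independent draws from a bounded density on a compact set $\Theta$, and the vectors $\lambda_j$ are independent symmetric Dirichlet vectors.

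This is an enriched process with the confounder clusters on the outside and common regression atoms on the inside. Each $\lambda_j$ can be arbitrarily close to a vertex. So (13) can approximate any finite mixture of the original components with regression parameters in $\Theta$.

**Theorem 4.** *Let the subjects be independent and identically distributed. Let $(Z,C)$ have any distribution for which $E\tilde X\tilde X^\top$ is finite and nonsingular. Suppose that $R$ given $(Z,C)$ follows $f(\cdot\mid Z,C;\vartheta_0)$, and that the prior density is positive and continuous near $\vartheta_0$. Then under (13), $\Pi(H=1\mid\text{data})\to1$ in probability.*

*Let $\psi=(\mathrm{NDE},\mathrm{NIE})$, either marginal or conditional on any $c$, and let $\hat\psi$ be its maximum likelihood estimator in the linear model. The posterior law of $\sqrt n(\psi-\hat\psi)$ converges weakly in probability to $N(0,\Sigma)$, where $\Sigma$ is the asymptotic covariance of $\sqrt n(\hat\psi-\psi_0)$. Equal-tailed credible intervals have asymptotically nominal coverage for each effect with positive limiting variance.*

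*Proof.* Fix a sequence $(\tilde X_i)$ whose empirical law and second moments converge to those of $P_{\tilde X}$. Almost every sequence has this property. Let $p_h$ be the marginal density of $R_{1:n}$ given the $\tilde X_i$ and $H=h$. Let $p_0$ be the true conditional density, and put $q=\dim\vartheta$.

The marginal likelihood of the $\tilde X_i$ does not depend on $H$. Integrating over a ball of radius $n^{-1/2}$ about $\vartheta_0$ gives $p_0/p_1=O_P(n^{q/2})$. For the first claim it is thus enough to prove that
$$
\sum_{h\ge2}P(H=h)\,p_h/p_0=o_P(n^{-q/2}). \tag{14}
$$

*A consistent test.* Let $e_i$ be the standardized least squares residuals of $V$ on $\tilde X$. Let $d_n$ be the bounded Lipschitz distance between the empirical law of $(\tilde X_i,e_i)$ and $P_{\tilde X}\otimes N(0,1)$. Under $p_0$, $d_n\to0$ in probability. Choose $\varepsilon_n\to0$ such that $d_n\le\varepsilon_n$ with probability tending to one.

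Now fix $h\ge2$ and atoms $\vartheta_1,\dots,\vartheta_h$ whose $V$-variances $\sigma_k^2$ are distinct. We claim that $P(d_n\le\varepsilon_n)\to0$ when the responses are generated from these atoms as under $p_h$.

Under $p_h$, the partition $\mathcal B$ is drawn from its posterior given the $\tilde X_i$, while the $\lambda_B$ keep their prior. The frequency of regression label $k$ is $\sum_B(|B|/n)\lambda_{Bk}+O_P(n^{-1/2})$. If this sum is at most $2\eta$, then the clusters with $\lambda_{Bk}\le4\eta$ hold at least half the subjects. By Markov's inequality, this has probability at most $2P(\lambda_{1k}\le4\eta)$, which tends to zero with $\eta$. It is therefore enough to treat deterministic labelings in which labels 1 and 2 both have frequency at least some $\eta>0$.

Every subsequence has a further subsequence along which the empirical law of $\tilde X_i$ and the label converges weakly. The $|\tilde X_i|^2$ are uniformly integrable. By the law of large numbers, the least squares coefficients converge in probability to constants, and the residual variance converges to some $\sigma^2>0$. So the empirical law of $(\tilde X_i,e_i)$ converges in probability to a law under which $e$ given $\tilde X$ is a finite normal mixture with component variances $\sigma_k^2/\sigma^2$. If this limit were $P_{\tilde X}\otimes N(0,1)$, identifiability of finite normal mixtures (Teicher, 1963) would force $\sigma_1=\sigma=\sigma_2$. This contradiction proves the claim.

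*Invariance.* The pairs $(\Gamma,L)$ form a group, acting on the data by $R_i\mapsto\Gamma\tilde X_i+LR_i$. The statistic $d_n$ is invariant, and the maximum likelihood estimator $\hat\vartheta$ is equivariant. Let $\mathcal N_n$ be the ball of radius $t/\sqrt n$ about $\vartheta_0$, and put
$$
E_n=\{\hat\vartheta\in\mathcal N_n,\ d_n\le\varepsilon_n\}.
$$
Write $\vartheta_1=g$ and $\vartheta_k=gu_k$ for $k\ge2$. The left and right Haar measures are comparable on $\Theta$. Hence the prior of $(g,u)$ is at most $A^h$ times the product of right Haar measure $\varrho$ for $g$ and left Haar measure on $(\Theta^{-1}\Theta)^{h-1}$ for $u$.

Let $P_u$ be the law of the data under the atoms $(\mathrm{id},u_2,\dots,u_h)$. Applying $g$ to these data gives data from the atoms $(\vartheta_k)$. Right invariance gives $\varrho\{g:g\hat\vartheta\in\mathcal N_n\}=\varrho(\mathcal N_n)\lesssim t^qn^{-q/2}$. By Fubini's theorem,
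$$
\int_{E_n}p_h\le A^ht^qn^{-q/2}\int_{(\Theta^{-1}\Theta)^{h-1}}P_u(d_n\le\varepsilon_n)\,du.
$$
For almost every $u$ the variances are distinct, so the integrand tends to zero. The domain has measure at most $A^h$, and $\sum_hP(H=h)A^h<\infty$ for every $A$. Dominated convergence gives
$$
\sum_{h\ge2}P(H=h)\int_{E_n}p_h=o(n^{-q/2}).
$$
The left side is the $p_0$-expectation of the left side of (14) restricted to $E_n$. The limiting $p_0$-probability of $E_n$ tends to one as $t\to\infty$. This proves (14).

Given $H=1$, the posterior of $\vartheta_1$ is that of the linear model. Denoting its regression coefficients by $\beta$, for every $c$ and $\rho$ we have
$$
\mathrm{NDE}=\beta^y_Z+\beta^y_V\beta^v_Z,\qquad\mathrm{NIE}=\beta^y_M(\beta^m_Z+\beta^m_V\beta^v_Z).
$$
The remaining claims follow from the parametric Bernstein–von Mises theorem (van der Vaart, 1998, Theorem 10.1) and the delta method. ∎

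## 6 Discussion

Nesting alone does not protect the outcome regression from the confounders. With a fixed inner concentration, it reduces the number of regressions by at most a logarithmic factor. With a shared gamma prior, the number of regressions is still at least the square root of the number of confounder clusters, up to a logarithm. For the confounder distributions of Assumption 3, this puts a polynomial floor under the posterior uncertainty in conditional effects, however simple the true regression is. The priors of Section 5 show that this coupling can be avoided within joint mixture models.

The results have limits. Theorem 2 assumes that some regression parameters are truncated, and it gives lower bounds only. We do not claim that its exponents are sharp. It concerns conditional direct and total effects, and does not decide whether uncorrected EDPM intervals for marginal effects have nominal coverage. Theorem 3 controls cluster counts and prediction, but does not give a contraction rate for the effects.

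Two extensions seem most useful. One is the case of cluster-specific gamma concentrations, as in Burns and Daniels (2023), which neither Theorem 1 nor Theorem 3 covers. The other is a version of Theorem 4 for a true conditional distribution that is itself a mixture of regressions.
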